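\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Time-Invariant Trellis Codes Attain the Yudkin--Viterbi Exponent on Every Discrete Memoryless Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random coding exponent of time-varying trellis codes is shown to be achievable by time-invariant ones, for every discrete memoryless channel, every branch size and every rate below capacity. This proves a conjecture of Farkas on a question left open by Forney. Above the cutoff rate the exponent is optimal, and it is approached by a time-invariant linear convolutional encoder followed by a fixed memoryless mapper. A universal version is also proved, in which neither the code nor the decoder depends on the channel.
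\end{abstract}

\section{Introduction}

The coding theorem of Yudkin \cite{Yudkin} and Viterbi \cite{Viterbi}, in the form given by Forney \cite{Forney}, concerns trellis codes over a discrete memoryless channel (DMC). In each step $b$ bits enter a shift register of $K$ stages, and a function of its content is sent in $n$ channel uses. The theorem guarantees error probability about $2^{-nKE(R)}$ at rate $R=b/n$, where $E(R)$ is substantially larger than the block coding exponent. Its proof draws a new encoding function for every step. Encoders in actual use apply the same function at all steps, and Forney pointed out that attempts to prove the bound for such \emph{time-invariant} codes had not succeeded. The recent analysis of typical trellis codes by Merhav \cite{Merhav} also uses time-varying ensembles.

Shulman and Feder \cite{SF} derived an exponent for time-invariant convolutional codes which depends on the width $b$ and tends to $E(R)$ as $b\to\infty$. Csisz\'ar, Farkas and K\'oi \cite{CFK} related trellis codes to asynchronous multiple access and identified repetitions as the obstacle in the time-invariant case. Using that relation, Farkas \cite{Farkas} obtained an exponent for time-invariant codes of memory one with long branches. He conjectured that Forney's exponent is achievable by time-invariant trellis codes.

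This paper proves the conjecture for every DMC and all $b$, $n$, including $b=1$. The codes consist of a time-invariant binary linear convolutional encoder and a memoryless mapper, and no time-varying sequence is added to the output. At rates not below the cutoff rate $R_0$, the number of encoder outputs and the mapper do not depend on $K$. At lower rates, $O(K^2)$ encoder outputs suffice. A converse is proved for every DMC and $R>R_0$, so the reliability function of time-invariant trellis codes is determined exactly in that range. We also construct a single sequence of codes and decoders that works for all channels. Universal decoders for time-varying ensembles were given in \cite{FL} and \cite{LZ}.

The difficulty is that an incorrect path may repeat a piece of itself, or follow the correct path with a shift. Its labels are then not fresh random variables. Farkas and K\'oi \cite{FK} met the same event, the right codeword in a wrong position, for codebooks of different word-lengths. They cut overlapping sequences into subblocks at the ends of the overlaps, counted the configurations from left to right, and expurgated sequences that depend on their own shifts. Our proof carries this method over to paths in a trellis. The counting shows that the steps lost to repetitions are paid for by an equal loss of branching, so the decoder can afford to ignore them. Sets of independent labels and a spanning forest take over the role of the second order types of \cite{FK}.

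To keep the mapper small, a few linear functions of the register decide which generator matrix is read at each step. Deriving a substitute for a clock from the data is an old idea in sliding-block coding, see \cite{GO}. The mapper is in general not linear. Binary linear codes used without a mapper are not covered by our results (see the Discussion).

\section{Notation}\label{notation}

Alphabets are finite, logarithms are to the base $2$, $h$ is the binary entropy function, and $[i,j]$ is an interval of integers. The positive integers $b$ and $n$ are fixed. Put $\F=GF(2)$, $\cU=\F^b$, $q=2^b$ and $R=b/n$. A distribution is \emph{dyadic} if its values are multiples of some power of $1/2$.

For a DMC $W:\cX\to\cY$ of capacity $C$, a distribution $Q$ on $\cX$ and $0\le\rho\le1$, let
\begin{equation}
\beta=\frac1{1+\rho},\qquad \alpha(y)=\sum_xQ(x)W(y|x)^{\beta},\qquad E_0(\rho,Q,W)=-\log\sum_y\alpha(y)^{1+\rho}.
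\end{equation}
Put $E_0(\rho)=\max_QE_0(\rho,Q,W)$ and $R_0=E_0(1)$. The Bhattacharyya coefficient is $Z(x,x')=\sum_y\sqrt{W(y|x)W(y|x')}\le1$. When the arguments of $W$, $Q$, $\alpha$ or $Z$ are sequences, the product over the components is meant.

The function $E_0(\rho,Q,W)$ is continuous. In $\rho$ it is analytic and concave, and at $\rho=0$ it has value $0$ and slope $I(Q,W)$ \cite[Theorem 5.6.3]{Gallager}. If $\rho>0$ and $Q$ attains $E_0(\rho)$, then \cite[Theorem 5.6.5]{Gallager}
\begin{equation}\label{kkt}
\sum_yW(y|x)^{\beta}\alpha(y)^{\rho}\ge2^{-E_0(\rho)}\quad\text{for all $x$, with equality if $Q(x)>0$.}
\end{equation}

For $R<C$ let $\rho_R=\sup\{\rho\in(0,1]:E_0(\rho)>\rho R\}$. The Yudkin--Viterbi exponent is
\begin{equation}
E(R)=\begin{cases}R_0,&R<R_0,\\ \rho_RR,&R_0\le R<C.\end{cases}
\end{equation}
If $R_0<R<C$ then $\rho_R<1$ and
\begin{equation}\label{strict}
E_0(\rho)<\rho R\quad\text{for }\rho_R<\rho\le1.
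\end{equation}
Indeed, suppose that equality holds at some $\rho'>\rho_R$, and let $Q$ attain $E_0(\rho')$. By concavity $E_0(\rho,Q,W)=\rho R$ on $(\rho_R,\rho']$. By analyticity this holds also at $\rho=1$, contradicting $R>R_0$.

The \emph{window} of a sequence $\mathbf u=(u_i)$ over $\cU$ at time $t$ is the row vector
\[
e_t=(u_t,u_{t-1},\dots,u_{t-K+1})\in\F^{bK}.
\]
The windows of $\mathbf u'$ are denoted by $e'_t$. The windows at the times $1,\dots,N$ are determined by the \emph{segment} $(u_{2-K},\dots,u_N)$. A pair of such segments is \emph{closed} if $N\ge K$, $u_1\ne u'_1$, and $u_i=u'_i$ for all $i\notin[1,N-K+1]$. For a closed pair,
\begin{equation}\label{triangular}
e_1+e'_1,\ \dots,\ e_K+e'_K\quad\text{are linearly independent,}
\end{equation}
because the last nonzero $\cU$-component of $e_t+e'_t$ is the $t$'th one.

A \emph{selector} is a $bK\times w$ matrix $S$ over $\F$. The \emph{colour} of a window $e$ is $\chi(e)=eS\in\F^w$. Its \emph{row} $r(e)$ is the vector consisting of $2^w$ slots of length $bK$, indexed by the colours, with $e$ in slot $\chi(e)$ and zeros elsewhere.

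\section{Expurgation}\label{expurgation}

In this section selectors with too many coincidences of colours are removed. Let $L$ be a positive integer, let $\eta>0$, and put $\Lambda=2LK+1$.

\begin{Def}
A selector is \emph{$(L,\eta)$-good} if it has properties (a) and (b) below. It is \emph{strongly $(L,\eta)$-good} if it also has property (c).
\begin{enumerate}
\item[(a)] Among the windows of any two sequences at $\Lambda$ consecutive times, those of any one colour span a space of dimension at most $\eta K$.
\item[(b)] If $N$ consecutive windows of a sequence are all nonzero, then at most $N/2+bK$ of them have colour $0$.
\item[(c)] Among the windows of any two sequences at $K$ consecutive times, the sums of two windows of equal colour span a space of dimension at most $\eta K$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{selector}
There is a constant $w_0=w_0(b,L,\eta)$ such that for all large $K$ there exist an $(L,\eta)$-good selector with $w=w_0$, and a strongly $(L,\eta)$-good selector with $w=w_0+\lceil2\log(2K)\rceil$.
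\end{Lem}

\begin{IEEEproof}
Take $w_0\ge2b+10$ with $w_0\eta\ge(2b+2)(2L+1)+1$. Let $w\ge w_0$ and choose $S$ uniformly at random. Linearly independent vectors then have independent, uniformly distributed colours. Put $m=\lfloor\eta K\rfloor+1$.

If (a) fails, some $m$ linearly independent windows have the same colour. There are $q^{2(\Lambda+K-1)}$ pairs of segments and $2^{2\Lambda}$ subsets of their windows. Hence the probability of failure is at most
\[
2^{(2b+2)(2L+1)K}\,2^{-w(m-1)}\le2^{w_0-K}.
\]

For (b), call $k\ge1$ consecutive, linearly independent windows a \emph{complete block} if the next window lies in their span. Number them $1,\dots,k$. The relation $e_{k+1}=\sum_{s\le k}\lambda_se_s$ expresses each of $u_{k+2-K},\dots,u_{k+1}$ by earlier symbols. A complete block is therefore determined by $\lambda_1,\dots,\lambda_k$ and its $k$ earliest symbols, so there are at most $(2q)^k$ complete blocks of length $k$. The probability that in some complete block at least half of the windows have colour $0$ is at most
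\[
\sum_{k\ge1}(2q)^k\,2^k\,2^{-wk/2}\le\sum_{k\ge1}8^{-k}=\frac17 .
\]
Any run of nonzero windows splits greedily into complete blocks and one last block of at most $bK$ windows. Thus (b) holds with probability at least $6/7$.

If (c) fails, some $m$ linearly independent sums of two windows have colour $0$. For $w\ge w_0+2\log(2K)$ this has probability at most
\[
q^{4K}(2K)^{2m}2^{-wm}\le2^{(4b-w_0\eta)K}\le2^{-K}.
\]
For large $K$ the three probabilities sum to less than $1$.
\end{IEEEproof}

\section{The model}\label{model}

The messages $U_t$, $t\in\mathbb Z$, are independent and uniformly distributed on $\cU$.

\begin{Def}
A \emph{trellis code} of constraint length $K$ is a sequence of maps $f_t:\cU^K\to\cX^n$. At time $t$ the \emph{label} $x_t=f_t(e_t)$ is sent through $W$, where $e_t$ is the window of the message sequence, and $y_t\in\cY^n$ is received. The code is \emph{time-invariant} if $f_t$ does not depend on $t$.
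\end{Def}

A decoder produces estimates $\hat U_t$ from the channel output, and its error probability is
\[
P_e=\sup_t\Pr\{\hat U_t\ne U_t\}.
\]
Our decoders are time-invariant as well. They apply one fixed function to $y_{t-LK},\dots,y_{t+LK}$, and we call $L$ their \emph{range}.

For a dyadic $Q$, fix an integer $a$ and a map $\psi:\F^a\to\cX^n$ that takes the uniform distribution to $Q^n$.

\begin{Def}
A \emph{selector code} with parameters $(Q,w)$ is given by a selector $S$ with $w$ columns and by $bK\times a$ binary matrices $G_v$, $v\in\F^w$. It is the time-invariant trellis code
\begin{equation}\label{code}
f(e)=\psi\big(e\,G_{\chi(e)}\big).
\end{equation}
\end{Def}

The vector $\big(e_tS,(e_tG_v)_{v\in\F^w}\big)$ is the output of a time-invariant linear convolutional encoder with $c=w+a2^w$ binary outputs. The label (\ref{code}) is a memoryless function of this output. That function, the \emph{mapper}, depends only on $\psi$ and $w$.

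In the proofs $S$ is fixed, and the matrices $G_v$ are independent and uniformly distributed. If $G$ denotes these matrices stacked, then $f(e)=\psi(r(e)G)$. Consequently, \emph{windows with linearly independent rows have independent labels, each with distribution $Q^n$.}

\section{Main theorem}\label{main}

\begin{Thm}\label{thm1}
Let $Q$ be a dyadic distribution on $\cX$.
\begin{enumerate}
\item[(i)] Let $W$ be a DMC, let $\rho\in(0,1]$ satisfy $E_0(\rho,Q,W)>\rho R$, and let $\varepsilon>0$. There are constants $w$ and $L$ such that for all large $K$, some selector code with parameters $(Q,w)$ and some decoder of range $L$ have
\[
P_e\le2^{-nK(\rho R-\varepsilon)}.
\]
\item[(ii)] Let $w_K\to\infty$ arbitrarily slowly. There exist selector codes with parameters $(Q,w)$, $w\le w_K$, and decoders, both independent of the channel, such that
\[
\liminf_{K\to\infty}-\frac1{nK}\log P_e\ge\rho R
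\]
for every DMC $W:\cX\to\cY$ and every $\rho\in(0,1]$ with $E_0(\rho,Q,W)>\rho R$.
\end{enumerate}
\end{Thm}

\begin{Rem}
For $R\ge R_0$, suitable choices of $Q$ and $\rho$ make $\rho R$ arbitrarily close to $E(R)$. Rates below $R_0$ need one more argument, which is given in Section \ref{known}.
\end{Rem}

The proof rests on a packing lemma that does not involve the channel. Fix an $(L,\eta)$-good selector, where $L\ge8b$, and consider segments with windows at the times $1,\dots,N$, where $N\le\Lambda$.

For a pair $(\mathbf u,\mathbf u')$, call a time $t$ \emph{repeated} if the rows $r(e_t)$, $r(e'_t)$ are linearly dependent modulo the span of the rows $r(e_s)$, $r(e'_s)$, $1\le s<t$. Put
\begin{equation}\label{DT}
D=\bigcup_{t\text{ repeated}}[t-K+1,t],\qquad T=\big\{t\in[1,N]:[t-K+1,t]\not\subseteq D\big\}.
\end{equation}
The set $T$ is symmetric in $\mathbf u$ and $\mathbf u'$, and it contains no repeated time. Hence the $2|T|$ rows of the pair at the times in $T$ are linearly independent.

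A single segment is \emph{regular} if $r(e_t)$ lies in the span of its own earlier rows for at most $N/8$ times $t$. For a set $\cC$ of pairs let $M(\cC)=q^{-(N+K-1)}|\cC|$. This is the mean number of partners in $\cC$ of a uniformly chosen $\mathbf u$. Finally, let
\begin{equation}\label{Gamma}
\Gamma=\Bigg(1+\sum_{i\le\eta K+2}\binom{2\Lambda}{i}\Bigg)^{4L+2}.
\end{equation}

\begin{Lem}\label{packing}
The pairs of segments can be partitioned into at most $\Gamma$ classes, with $T$ constant on each class, such that the following hold.
\begin{enumerate}
\item[(i)] Each class $\cC$ satisfies $M(\cC)\le q^{|T|+K-1}$.
\item[(ii)] The set $\cC^\circ$ of closed pairs in $\cC$ satisfies $M(\cC^\circ)\le q^{|T|-K+1}$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] The fraction of segments that are not regular is at most $\Gamma q^{-N/8}$.
\item[(iv)] Let $N>LK$, let $\mathbf u$ and $\mathbf u'$ be regular, and let $e_t\ne e'_t$ for all $t\in[1,N]$. Then there is a set $T'$ of at least $N/32$ times at which the $2|T'|$ rows of the pair are linearly independent.
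\end{enumerate}
\end{Lem}

\begin{IEEEproof}
Let $t$ be repeated. Look at the dependence in the slot of a window at time $t$ that takes part in it, and express the contribution of the earlier windows in a basis chosen from them. By property (a) we obtain sets $P,P'\subseteq[1,t]$ with $t\in P\cup P'$ and $|P|+|P'|\le\eta K+2$ such that $\sum_{s\in P}e_s+\sum_{s\in P'}e'_s=0$. Componentwise,
\begin{equation}\label{rule}
\sum_{s\in P}u_{s-j}+\sum_{s\in P'}u'_{s-j}=0,\qquad j=0,\dots,K-1.
\end{equation}
Call $(P,P')$ a \emph{rule} at $t$.

Choose a minimal family of repeated times whose intervals $[t-K+1,t]$ cover $D$. No point lies in three of these intervals, so the family has at most $2(\Lambda+K-1)/K=4L+2$ members. It contains the first repeated time, if there is one. Choose a rule at each member, and put two pairs in the same class if the same set of rules was chosen for them. There are at most $\Gamma$ classes, and the class determines $D$ and $T$.

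We count the pairs in a class from left to right, choosing $(u_i,u'_i)$ for $i=2-K,\dots,N$ in turn. If $i\in D$, then $i=t-j$ for one of the chosen rules. Equation (\ref{rule}) then prescribes one of $u_i$, $u'_i$, $u_i+u'_i$ in terms of earlier symbols. So there are at most $q$ choices at the positions in $D$, and at most $q^2$ elsewhere.

(i) The count gives $M(\cC)\le q^{|\Phi|}$ with $\Phi=[2-K,N]\setminus D$. Every positive element of $\Phi$ belongs to $T$, hence $|\Phi|\le|T|+K-1$.

(ii) Assume that $\cC^\circ$ is not empty. For closed pairs there are at most $q$ choices also at each position outside $[1,N-K+1]$. Therefore $M(\cC^\circ)\le q^{|\Phi|}$, now with $\Phi=[1,N-K+1]\setminus D$.

If $\Phi\ne\emptyset$, then $T$ contains $[i,i+K-1]$ for each $i\in\Phi$. Thus $|T|\ge|\Phi|+K-1$, as required.

Let $\Phi=\emptyset$. Then there is a first repeated time $t_1$, and $T\supseteq[1,t_1-1]$. If $t_1\ge K$, then $M(\cC^\circ)\le1\le q^{|T|-K+1}$. If $t_1<K$, consider the rule $(P,P')$ at $t_1$. By (\ref{triangular}) we have $P\ne P'$. For $j\ge t_1$, equation (\ref{rule}) involves only positions $i\le0$, where $u_i=u'_i$. It becomes
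\[
\sum_{s\in P\triangle P'}u_{s-j}=0,\qquad j=t_1,\dots,K-1.
\]
These equations have distinct last positions in $[2-K,0]$. At each of these $K-t_1$ positions there is one choice instead of $q$. Hence $M(\cC^\circ)\le q^{-(K-t_1)}\le q^{|T|-K+1}$.

(iii) Apply the same classification to a single segment, using the times at which its row depends on its earlier rows, and rules with $P'=\emptyset$. For a segment that is not regular the resulting set $D$ has more than $N/8$ elements. Its class has at most $q^{N+K-1-|D|}$ members.

(iv) Apply property (b) to $\mathbf u+\mathbf u'$. Since $\chi$ is linear, $\chi(e_t)=\chi(e'_t)$ for at most $N/2+bK$ times. Delete these times, and those at which either segment has a row depending on its own earlier rows. At least $N/4-bK\ge N/8$ times remain.

Put each colour into a set $\mathcal A$ independently with probability $1/2$. A remaining time has $\chi(e_t)\in\mathcal A$ and $\chi(e'_t)\notin\mathcal A$ with probability $1/4$. So for some $\mathcal A$ the set $T'$ of such times has at least $N/32$ elements. On $T'$ the rows of each segment are independent, and the two segments use disjoint sets of slots.
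\end{IEEEproof}

The decoder uses the following variant of empirical mutual information, cf.\ \cite{CK}. The \emph{score} of a segment with labels $x_t$ on a set $T$ of times is
\begin{equation}
\mu_T(\mathbf u)=\max_V\prod_{t\in T}\frac{V(x_t|y_t)}{Q(x_t)},
\end{equation}
where $V$ ranges over the stochastic matrices from $\cY^n$ to the support of $Q^n$. Put
\[
A=nE_0(\rho,Q,W),\qquad p=(\Lambda+1)^{|\cX|^n|\cY|^n}.
\]
The next lemma is Gallager's random coding argument applied to this score.

\begin{Lem}\label{block}
Let $\mathbf u$ be sent, and let $|T|\le\Lambda$. Let $\cD$ be a set of segments such that, for each $\mathbf u'\in\cD$, the $2|T|$ rows of $\mathbf u$ and $\mathbf u'$ on $T$ are linearly independent. Then for $0<\rho\le1$, over the choice of $G$ and the channel noise,
\[
\Pr\{\mu_T(\mathbf u')\ge\mu_T(\mathbf u)\text{ for some }\mathbf u'\in\cD\}\le p\,|\cD|^{\rho}\,2^{-A|T|}.
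\]
\end{Lem}

\begin{IEEEproof}
Assume $\cD\ne\emptyset$. Condition on the labels $x_t$ of $\mathbf u$ and the outputs $y_t$, for $t\in T$. The labels of each $\mathbf u'\in\cD$ on $T$ remain independent with distribution $Q^n$. The maximum in the score is attained at a conditional type, and there are at most $p$ of these. For each fixed $V$ the product has mean $1$. Thus $\mu_T(\mathbf u')$ has conditional mean at most $p$.

The choice $V(x|y)=Q(x)W(y|x)^\beta/\alpha(y)$ shows that $\mu_T(\mathbf u)\ge\prod_{t\in T}W(y_t|x_t)^\beta/\alpha(y_t)$. By Markov's inequality and $\min(1,z)\le z^\rho$, the conditional probability of the event is at most
\[
\Big(p\,|\cD|\prod_{t\in T}\frac{\alpha(y_t)}{W(y_t|x_t)^\beta}\Big)^{\rho}.
\]
The pairs $(x_t,y_t)$, $t\in T$, are independent. Since $1-\beta\rho=\beta$, each contributes the factor $\sum_{x,y}Q(x)W(y|x)^{\beta}\alpha(y)^{\rho}=2^{-A}$ to the mean.
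\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm1}]
Given $L\ge8b$, choose $\eta\in(0,1/L]$ with $4L(4L+2)\,h(\eta/4L)<1/L$. Take an $(L,\eta)$-good selector with $w=w_0$ from Lemma \ref{selector}. By (\ref{Gamma}), for all large $K$,
\begin{equation}\label{overhead}
\Lambda^2\,\Gamma\,p\le2^{K/L}.
\end{equation}
How large $K$ must be depends only on $b$, $n$, $L$ and the alphabet sizes.

We describe the decoder at time $0$. A \emph{candidate} is a choice of the symbols that determine the windows at the times in $[-LK,LK]$. For two candidates with $u_0\ne u'_0$, let $I$ be the largest subinterval of $[-LK,LK]$ that contains $0$ and on which $e_t\ne e'_t$. Call $I$ \emph{inner} if it contains neither $-LK$ nor $LK$.

Renumber $I$ as $[1,N]$, restrict the candidates to the corresponding segments, and form $T$ by (\ref{DT}). If $I$ is inner, the pair is closed, because the windows agree just before and just after $I$. If $I$ is not inner, then $N>LK$. The two candidates are compared as follows.
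\begin{enumerate}
\item If $I$ is inner, or if $|T|\ge K\sqrt L$, the candidate with the larger score on $T$ wins.
\item Otherwise, a regular segment wins against one that is not regular. If both are regular, the larger score on $T'$ wins. Here $T'$ is a set from Lemma \ref{packing}(iv), fixed in advance for each unordered pair.
\end{enumerate}
In all remaining cases, including ties, there is no winner.

The decoder looks for a candidate that wins against every candidate with a different symbol at time $0$, and outputs its symbol at time $0$. Two such candidates cannot disagree at time $0$. If there is none, the output is $0$. This decoder does not depend on $W$, and it is correct whenever the true candidate wins all its comparisons.

Let $\kappa=A-\rho b>0$. There are at most $\Lambda^2$ intervals $I$. Fix one of them and a class $\cC$ of Lemma \ref{packing}. We bound the probability that the true segment fails to win against some partner in this class. The true segment is uniformly distributed, so by Jensen's inequality the mean of $|\cD|^\rho$ in Lemma \ref{block} is at most $M(\cC)^\rho$, or $M(\cC^\circ)^\rho$ if only closed pairs occur.

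\emph{Case 1: $I$ is inner.} By Lemmas \ref{packing}(ii) and \ref{block}, the probability is at most
\begin{equation}\label{inner}
p\,q^{\rho(|T|-K+1)}2^{-A|T|}=p\,q^{-\rho(K-1)}2^{-\kappa|T|}.
\end{equation}

\emph{Case 2: $I$ is not inner and $|T|\ge K\sqrt L$.} By Lemmas \ref{packing}(i) and \ref{block}, the probability is at most
\[
p\,q^{\rho(|T|+K-1)}2^{-A|T|}\le p\,q^K2^{-\kappa K\sqrt L}.
\]

\emph{Case 3: $I$ is not inner and $|T|<K\sqrt L$.} The true segment fails to be regular with probability at most $\Gamma q^{-KL/8}$, which we count once for each $I$. Suppose that it is regular. It wins against all partners that are not regular. By Lemma \ref{block}, applied to $T'$ and a single competitor, it fails against a given regular partner with probability at most $p\,2^{-AKL/32}$. The mean number of partners in $\cC$ is at most $q^{K(\sqrt L+1)}$ by Lemma \ref{packing}(i).

Sum over the intervals and the classes, and use (\ref{overhead}). The average $\bar P_e$ of $P_e$ over $G$ satisfies
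\begin{equation}\label{total}
\bar P_e\le2^{K/L}\big(q^{-\rho(K-1)}+\xi\big),
\end{equation}
where
\begin{equation}\label{xi}
\xi=q^K2^{-\kappa K\sqrt L}+q^{K(\sqrt L+1)}2^{-AKL/32}+q^{-KL/8}.
\end{equation}

\emph{Proof of part (i):} Choose $L$ so large that $1/L<n\varepsilon$ and each term of $\xi$ is at most $q^{-K}$. Since $q^{-\rho K}=2^{-nK\rho R}$, the bound (\ref{total}) is less than $2^{-nK(\rho R-\varepsilon)}$ for large $K$. Some $G$ is at least as good as the average.

\emph{Proof of part (ii):} Let $L=L(K)\le K$ tend to infinity so slowly that $w_0\le w_K$, that the selector exists, and that (\ref{overhead}) holds. None of these conditions involves $W$.

The decoder reads $m=n\Lambda$ channel outputs. Let $\mathcal W_K$ be the set of channels whose entries are multiples of $1/(m+|\cY|)$. Its size is bounded by a polynomial in $K$. By averaging $\sum_{W'\in\mathcal W_K}P_e(W')/\bar P_e(W')$, with $0/0$ read as $0$, we find one $G$ such that
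\[
P_e(W')\le|\mathcal W_K|\,\bar P_e(W')\qquad\text{for all }W'\in\mathcal W_K.
\]

Given any $W$, round the numbers $mW(y|x)$ up, and increase them further so that their sum over $y$ is $m+|\cY|$. After normalization this gives $W'\in\mathcal W_K$ with $W\le(1+|\cY|/m)W'$ entrywise. The decoder does not depend on the channel, so $P_e(W)\le\exp(|\cY|)\,P_e(W')$.

As $K\to\infty$ we have $W'\to W$. Hence the values of $A$ and $\kappa$ for $W'$ converge to their positive values for $W$. Applying (\ref{total}) to $W'$ and using $L\to\infty$ completes the proof.
\end{IEEEproof}

\begin{Rem}
Case 3 contains the event that the competitor is the correct path shifted by a few steps. Almost every time is then repeated, and $T$ is useless. Property (b) and regularity ensure that a fixed fraction of the times still carries independent labels.
\end{Rem}

\section{Improvement when the channel is known}\label{known}

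The exponent in Theorem \ref{thm1} never exceeds $R$, while $E(R)=R_0>R$ below the cutoff rate. The loss comes from the classes with $|T|<K-1$ in (\ref{inner}). It can be removed if $Q$ and the decoder are matched to $W$.

\begin{Thm}\label{thm2}
Let $W$ be any DMC with $C>R$, and let $\varepsilon>0$. There is a constant $L$ such that for all large $K$, some selector code and some decoder of range $L$ have
\[
P_e\le2^{-nK(E(R)-\varepsilon)}.
\]
The convolutional encoder has $O(K^2)$ outputs. If $R\ge R_0$, the number of outputs and the mapper can be taken independent of $K$.
\end{Thm}

\begin{IEEEproof}
If $R\ge R_0$, choose $\rho$ with $E_0(\rho)>\rho R$ and $\rho R>E(R)-\varepsilon/2$. By continuity some dyadic $Q$ has $E_0(\rho,Q,W)>\rho R$. Apply Theorem \ref{thm1}(i) with $\varepsilon/2$.

Let $R<R_0$. We may assume that $B=n(R_0-\varepsilon/2)$ exceeds $b$. Put $\rho=1$, and let $Q^*$ attain $R_0$. By (\ref{kkt}), $\sum_{x'}Q^*(x')Z(x,x')=2^{-R_0}$ for each letter $x$ in the support of $Q^*$. A dyadic $Q$ with the same support and close enough to $Q^*$ therefore satisfies
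\begin{equation}\label{equalizer}
\sum_{x'\in\cX^n}Q(x')Z(x,x')\le2^{-B}\qquad\text{for all $x$ in the support of $Q^n$.}
\end{equation}
Averaging over $x$ gives $A\ge B>b$, so $\kappa>0$.

Choose $\eta$ as before, but take a strongly $(L,\eta)$-good selector from Lemma \ref{selector}. Then $c=w+a2^w=O(K^2)$. Change the decoder in one case only: if $I$ is inner and $|T|<K-1$, the candidate with the larger likelihood $\prod_{t\in I}W(y_t|x_t)$ wins.

Cases 2 and 3 are unaffected. For inner $I$ and $|T|\ge K-1$, the bound (\ref{inner}) is at most $p\,2^{-A(K-1)}\le p\,2^{-B(K-1)}$. For inner $I$ and $|T|<K-1$, Lemma \ref{packing}(ii) gives $M(\cC^\circ)\le1$. By the Bhattacharyya bound and $Z\le1$, the true segment fails against a given partner with probability at most $\mathbb E\prod_{t=1}^KZ(x_t,x'_t)$. We show that every closed pair satisfies
\begin{equation}\label{forest}
\mathbb E\prod_{t=1}^KZ(x_t,x'_t)\le2^{-B(1-\eta)K}.
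\end{equation}

Form a multigraph whose vertices are the colours. It has one edge for each $t\in[1,K]$, joining $\chi(e_t)$ and $\chi(e'_t)$, and loops are allowed. Let $H$ be an element of its cycle space over $\F$, that is, a set of edges in which every vertex has even degree. The windows $e_t,e'_t$, $t\in H$, can be grouped into pairs of equal colour. Hence $\sum_{t\in H}(e_t+e'_t)$ lies in the space of property (c). This sum depends linearly on $H$, and injectively by (\ref{triangular}). So the cycle space has dimension at most $\eta K$, and a spanning forest has at least $(1-\eta)K$ edges.

Bound by $1$ the factors in (\ref{forest}) that belong to edges outside the forest. Root each tree, taking the colour $0$ as the root of its tree. Let $v$ be a leaf that is not a root. Only one remaining factor involves $G_v$, and it does so through the label of one window of colour $v$. This window is nonzero because $v\ne0$, so its label has distribution $Q^n$. The other label in the factor does not depend on $G_v$ and lies in the support of $Q^n$. By (\ref{equalizer}), averaging over $G_v$ replaces the factor by at most $2^{-B}$. Removing the leaves one at a time proves (\ref{forest}).

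Since $\eta\le1/L$, the bound (\ref{total}) is now replaced by
\[
\bar P_e\le2^{K/L}\big(2^{-B(K-1)}+2^{-B(1-1/L)K}+\xi\big).
\]
Choose $L$ so large that $(B+1)/L<n\varepsilon/2$ and each term of (\ref{xi}) is at most $2^{-BK}$. The claim follows for large $K$.
\end{IEEEproof}

The theorem yields the classical bound for terminated codes under maximum likelihood (Viterbi) decoding.

\begin{Cor}\label{frames}
Take a code from Theorem \ref{thm2} and any $F\ge1$. One can fix $K-1$ input symbols before, and $K-1$ after, a frame of $F$ message symbols so that maximum likelihood decoding of the frame has error probability at most
\[
F\,2^{-nK(E(R)-\varepsilon)}.
\]
\end{Cor}

\begin{IEEEproof}
The decoder of Theorem \ref{thm2} errs on one of $U_1,\dots,U_F$ with probability at most $FP_e$. The same bound holds conditionally on some value of all the other inputs. Given that value, only $y_1,\dots,y_{F+K-1}$ depend on the frame. Their law involves only the $K-1$ fixed symbols on either side, and maximum likelihood decoding from them is optimal.
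\end{IEEEproof}

\begin{Rem}
In \cite{Farkas} the bound is written for a given memory and long branches. That form follows by grouping. Fix $m\ge1$, take $K=mk+1$, and merge every $k$ steps into one. The result is a time-invariant trellis code of memory $m$, rate $R$ and branch length $n'=kn$. By Corollary \ref{frames}, for large $k$ a frame of $F$ long branches has error probability at most $Fk\,2^{-n'm(E(R)-\varepsilon)}$.
\end{Rem}

Above the cutoff rate, Theorem \ref{thm2} cannot be improved.

\begin{Thm}\label{thm3}
Let $W$ be any DMC with $R_0<R<C$. Every sequence of trellis codes, time-varying or not, with arbitrary decoders satisfies
\[
\limsup_{K\to\infty}-\frac1{nK}\log P_e\le E(R).
\]
\end{Thm}

When $E_0(\rho)$ is concave in $\rho$, this is the converse of Viterbi \cite{Viterbi}, \cite[Section 5.4]{VO}. His argument passes through the sphere packing bound for block codes, which involves the concave hull of $E_0(\rho)$. The proof in the Appendix needs no concavity.

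\section{Discussion}

Theorems \ref{thm2} and \ref{thm3} show that time-invariant and time-varying trellis codes have the same reliability function $E(R)$ for every DMC, every $b$ and $n$, and $R_0<R<C$. For $R\le R_0$, time-invariant codes attain the random coding exponent of the time-varying ensemble. The central step is Lemma \ref{packing}(ii). A closed detour with $|T|$ usable steps has on average at most $q^{|T|-K+1}$ competitors of its class. This is the count for a detour of length $|T|$ in a trellis without repetitions.

Two questions are not answered here.
\begin{enumerate}
\item On a binary-input symmetric channel the mapper can be taken to be a multiplexer, but our proof cannot dispense with it. We prove nothing about binary linear time-invariant codes with $n$ outputs sent directly to the channel, which is the strictest form of the question in \cite{SF}.
\item Below $R_0$, expurgation improves on $E(R)$ for time-varying codes \cite{VOd}, \cite{Merhav}. Such improvements are not treated, nor is it shown that a mapper of bounded size suffices at these rates.
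\end{enumerate}

\appendices
\section{Proof of Theorem \ref{thm3}}

We combine Viterbi's genie argument with the tilted channel of the sphere packing bound \cite{SGB}. The length of the block is chosen by a stopping rule.

Fix $\rho\in(\rho_R,1]$, so that $E_0(\rho)<\rho R$ by (\ref{strict}). Let $Q$ attain $E_0(\rho)$, and define a distribution on $\cY$ by $\omega(y)=2^{E_0(\rho)}\alpha(y)^{1+\rho}$. By (\ref{kkt}), for every $x$,
\[
\lambda(x):=\sum_yW(y|x)^\beta\omega(y)^{1-\beta}\ge2^{-\beta E_0(\rho)}.
\]
Define the channel $V(y|x)=W(y|x)^\beta\omega(y)^{1-\beta}/\lambda(x)$. Whenever $V(y|x)>0$,
\begin{equation}\label{tilt}
\log\frac{V(y|x)}{W(y|x)}+\rho\log\frac{V(y|x)}{\omega(y)}=-\frac1\beta\log\lambda(x)\le E_0(\rho).
\end{equation}

Send the code through $V$, and put
\[
J_N=\sum_{t=1}^N\Big(b-\log\frac{V(y_t|x_t)}{\omega(y_t)}\Big).
\]
Given the messages, the terms are independent, and their absolute values are bounded by a constant $\Delta$. By (\ref{tilt}) and the nonnegativity of divergence, each term has conditional mean at least $\delta=b-nE_0(\rho)/\rho>0$.

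Let $M_0=\lceil4b/\delta\rceil$ and $\theta=bK+\log(4M_0K)$, and let $\tau$ be the first $N$ with $J_N\ge\theta$. For large $K$, Chebyshev's inequality gives $\Pr_V\{\tau\le M_0K\}\ge1/2$. Hence some $N\le M_0K$ satisfies
\begin{equation}\label{stop}
{\Pr}_V\{\tau=N\}\ge\frac1{2M_0K}.
\end{equation}
On this event $\theta\le J_N\le\theta+\Delta$.

Put $\ell=\max(N-K+1,0)$, and reveal to the receiver all messages except $U_1,\dots,U_\ell$. The unrevealed messages affect only the labels at the times in $[1,N]$. Thus, for the channel $W$, an optimal guess of $(U_1,\dots,U_\ell)$ is a function of $y_1,\dots,y_N$ and the revealed messages. This guess is wrong with probability at most $\ell P_e$ under $W$.

Apply the same guess under $V$. On $\{\tau=N\}$ we have
\[
\prod_{t=1}^NV(y_t|x_t)\le2^{bN-\theta}\prod_{t=1}^N\omega(y_t).
\]
For each value of the revealed messages, the $q^\ell$ decision regions are disjoint. Since $N-\ell<K$, it follows that
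\[
{\Pr}_V\{\tau=N,\text{ the guess is correct}\}\le q^{-\ell}2^{bN-\theta}\le\frac1{4M_0K}.
\]
Together with (\ref{stop}), this gives
\[
{\Pr}_V\{\tau=N,\text{ the guess is wrong}\}\ge\frac1{4M_0K}.
\]

On $\{\tau=N\}$, inequality (\ref{tilt}) and $nE_0(\rho)\le\rho b$ imply
\[
\sum_{t=1}^N\log\frac{V(y_t|x_t)}{W(y_t|x_t)}\le\rho J_N\le\rho(\theta+\Delta).
\]
Changing the measure from $V$ to $W$, we obtain
\[
M_0K\,P_e\ge\ell P_e\ge\frac{2^{-\rho(\theta+\Delta)}}{4M_0K}.
\]
Hence $\limsup_K-\frac1{nK}\log P_e\le\rho R$. Letting $\rho$ decrease to $\rho_R$ proves the theorem.

\end{document}
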